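\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\Pinv}{\mathcal P_{inv}}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Diag}{\mathrm{Diag}}

\begin{document}
\title{Critical stochastic population dynamics without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the growth rate of a rare population is zero, Nguyen and Strickler obtained extinction in time average by means of monotone comparisons. We replace these comparisons by a condition on the dynamics on the extinction set. Under this condition, extinction occurs if and only if that set is accessible. If the boundary dynamics is mixing, we also find the speed: the logarithm of the population size, diffusively rescaled, converges to a reflected Brownian motion, and the mean abundance over $[0,t]$ is of exact order $t^{-1/2}$. Extinction then holds in probability but not almost surely. The results apply to switched epidemic models, structured populations and a prey-predator model with group defence. Finally, we answer a question of Nguyen and Strickler by exhibiting a two-patch population which is critical and persistent.
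\end{abstract}

\section{Introduction}

The fate of a population in a random environment is usually decided by its average growth rate $\Lambda$ when it is rare. Persistence for $\Lambda>0$ is established in great generality in \cite{SBA11,Ben18,HN18}, and extinction for $\Lambda<0$ in \cite{HN18,FS24,NN26}. The recent paper \cite{BHT26} deduces convergence in law from almost sure extinction.

The value $\Lambda=0$ was studied by Nguyen and Strickler \cite{NS20}. Their Proposition 2.7 and Corollary 2.8 give extinction in time average, provided that a stationary population, if there were one, would have a strictly smaller growth rate than a rare population. This hypothesis concerns an unknown measure, and they verify it in five models by using the monotonicity of each. No speed is obtained, and convergence in probability is proved for one of the five. They also ask whether a critical population can be persistent.

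Zero exponents have been investigated in other settings as well. For stochastic differential equations satisfying hypoellipticity conditions, Baxendale and Stroock \cite{BS88} and Baxendale \cite{Bax91} showed that a zero Lyapunov exponent leads to an infinite invariant measure. An analogue for random circle maps with absolutely continuous noise is proved in \cite{GHL25}. The problem is also related to Lamperti's theory of chains with asymptotically zero drift \cite{Lam62,Lam63,AIM96}, and to its extensions to chains with an internal state \cite{GW14,LW17,CMW21}.

Here we treat general Feller processes, with no monotonicity and no smoothing assumption. Theorem \ref{thm:A} gives a necessary and sufficient condition for extinction. Theorem \ref{thm:B} gives a scaling limit and the exact order of decay. Both apply to the five models of \cite{NS20}, apart from the degenerate switched systems in which every single environment is itself critical. They also apply to models which have no comparison principle.

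We borrow from the works above the correction of the logarithm by a solution of a Poisson equation, and Lamperti's test functions. Time steps depending on the state are also classical \cite{MT94}. The main point of our proof is to take steps of length proportional to minus the logarithm of the population size. Over such a step the process still follows the boundary dynamics, while the accumulated variance is large enough to absorb the error made by using a corrector which is merely continuous.

Section 2 contains the general theorems and their proofs. Section 3 contains the applications and the example of persistence.

\section{Notations and results}

Let $X$ be a c\`adl\`ag Markov process on a locally compact Polish space $(\M,d)$, with filtration $(\mathcal F_t)$ and semigroup $(P_t)$. The extinction set $\M_0$ is closed and nonempty, $\M_+=\M\setminus\M_0$, and the process cannot pass from one of these sets to the other. We write $\Pinv(G)$ for the set of invariant probabilities carried by $G$, and $\Pi_t=\frac1t\int_0^t\delta_{X_s}ds$. We fix a continuous map $V:\M\to[0,\infty]$ with $\{V=\infty\}=\M_0$. One should think of $e^{-V}$ as the size of the population. The letters $c,C$ denote positive constants which may change from line to line, and $\|\cdot\|_p$ is the $L^p$ norm of a random variable.

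\begin{assumption}\label{as:1}
\begin{itemize}
\item[(a)] There is a real adapted c\`adl\`ag process $A$, with $A_0=0$, such that $A_t=V(X_t)-V(X_0)$ when $X_0\in\M_+$. Given $\mathcal F_t$, the process $(X_{t+s},A_{t+s}-A_t)_{s\ge0}$ has the law of $(X,A)$ under $\PP_{X_t}$. The law of $(X_t,A_t)$ under $\PP_x$ is weakly continuous in $(t,x)\in\RR_+\times\M$.
\item[(b)] There are $\gamma>0$ and a continuous $W:\M\to[1,\infty)$ with compact sublevel sets such that
\[
P_tW\le e^{-\gamma t}W+C,\qquad \EE_x\sup_{t\le1}|A_t|^8\le CW(x).
\]
\end{itemize}
\end{assumption}

In the notation of \cite{Ben18,NS20}, $A_t$ is the sum of $\int_0^tH(X_s)ds$ and a martingale, where $H$ extends $\LL V$ to $\M$ and $\LL$ is the generator. The exponents $\Lambda^+$ and $\Lambda^-$ are the supremum and the infimum of $-\EE_\pi A_1$ over $\pi\in\Pinv(\M_0)$.

The second assumption says that a small population follows the boundary dynamics during a time of order $V$. For equations with Lipschitz coefficients it is a consequence of Gronwall's lemma.

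\begin{assumption}\label{as:2}
For every compact $K\subset\M$ there is $c_K>0$ with the following property. For $x\in K\cap\M_+$ one can find $y\in\M_0$ and processes $(X,A)$ and $(Y,S)$, with laws $\PP_x$ and $\PP_y$, both having the Markov property of Assumption \ref{as:1}(a) in a common filtration, such that
\[
\eps(x):=\Big\|\sup_{t\le c_KV(x)}\big(1\wedge d(X_t,Y_t)+|A_t-S_t|\big)\Big\|_4\longrightarrow0
\quad\text{as }V(x)\to\infty .
\]
\end{assumption}

The third assumption replaces the comparison hypothesis of \cite{NS20}. It involves only the process on $\M_0$.

\begin{assumption}\label{as:3}
There is a continuous $g:\M_0\to\RR$, with $|g|^8\le CW$, such that $N_t=A_t+g(X_t)-g(X_0)$ satisfies
\begin{itemize}
\item[(a)] $\EE_yN_t\ge0$ for all $y\in\M_0$ and $t\ge0$;
\item[(b)] $\EE_\pi N_1^2>0$ for all $\pi\in\Pinv(\M_0)$.
\end{itemize}
\end{assumption}

Condition (a) means that $N$ is a submartingale on $\M_0$, and it implies $\Lambda^+\le0$. For a critical process whose boundary dynamics mixes fast enough, it holds with equality for $g=\int_0^\infty P_tH\,dt$. Condition (b) says that the growth of a rare population does fluctuate. We show in Section \ref{sec:counter} that neither condition can be discarded.

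\begin{definition}
Let $\Gamma_x$ be the closure of the union of the supports of the measures $P_t(x,\cdot)$, $t\geq0$. We call $\M_0$ \emph{accessible} if $\Gamma_x\cap\M_0\ne\emptyset$ for every $x\in\M_+$. We speak of the \emph{centred case} if $\Pinv(\M_0)=\{\pi\}$ and equality holds in Assumption \ref{as:3}(a). In that case we put $\sigma^2=\EE_\pi N_1^2>0$.
\end{definition}

\begin{theorem}\label{thm:A}
Under Assumptions \ref{as:1}--\ref{as:3}:
\begin{itemize}
\item[(i)] the support of every ergodic $\mu\in\Pinv(\M_+)$ is disjoint from $\M_0$;
\item[(ii)] $\Pinv(\M_+)$ is empty if and only if $\M_0$ is accessible;
\item[(iii)] if $\M_0$ is accessible, then for every $x$, $\PP_x$-almost surely, $(\Pi_t)_{t\ge1}$ is tight and its limit points as $t\to\infty$ belong to $\Pinv(\M_0)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:B}
Suppose in addition that we are in the centred case and that $\M_0$ is accessible. Let $X_0=x\in\M_+$.
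\begin{itemize}
\item[(i)] With $B$ a standard Brownian motion,
\[
\Big(\frac{V(X_{nt})}{\sqrt n}\Big)_{t\ge0}\Longrightarrow(\sigma|B_t|)_{t\ge0}\qquad(n\to\infty)
\]
in the Skorokhod space. In particular $d(X_t,\M_0)\to0$ in probability.
\item[(ii)] Some compact subset of $\M_+$ is almost surely visited at arbitrarily large times.
\item[(iii)] Suppose that $g$ is H\"older continuous on compact sets and that, for each $K$, $\eps(x)\le Ce^{-cV(x)}$. Then
\[
\frac{c}{\sqrt t}\le\frac1t\,\EE_x\int_0^te^{-V(X_s)}ds\le\frac{C}{\sqrt t},\qquad t\ge1 .
\]
\end{itemize}
\end{theorem}

The proofs use two lemmas. The first collects general facts.

\begin{lemma}\label{lem:gen}
Suppose that Assumption \ref{as:1} holds.
\begin{itemize}
\item[(a)] If $(x_n)$ is relatively compact and $m_n\to\infty$, the measures $m_n^{-1}\sum_{i<m_n}P_i(x_n,\cdot)$ have bounded $W$-moments. Each limit point $\nu$ satisfies $\nu P_1=\nu$, and $\bar\nu=\int_0^1\nu P_s\,ds$ is invariant. Hence, if $\Pinv(\M_+)=\emptyset$, then for all compact $K\subset\M$ and $G\subset\M_+$,
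\begin{equation}\label{eq:ces}
\lim_{m\to\infty}\sup_{x\in K}\frac1m\sum_{i\le m}P_i(x,G)=0 .
\end{equation}
\item[(b)] Almost surely, $(\Pi_t)_{t\ge1}$ is tight and its limit points are invariant.
\item[(c)] Let $\mu$ be ergodic, let $G$ be open with $\mu(G)>0$, and let $\zeta=\inf\{t\ge0:X_t\in G\}$. Then $\EE_x\zeta<\infty$ for $\mu$-almost every $x$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is the Krylov--Bogolyubov argument. If \eqref{eq:ces} failed, some $\bar\nu$ would charge $\M_+$, and its normalised restriction to $\M_+$ would be invariant.

For (b), put $f=\sqrt W$. Then $P_tf\le e^{-\gamma t/2}f+C$, and the variables $f(X_j)$ and $\int_j^{j+1}f(X_s)ds$ are bounded in $L^2$. The strong law for martingale differences gives first $\limsup\frac1n\sum_{j<n}f(X_j)<\infty$, and then $\limsup\Pi_tf<\infty$. This proves tightness. The limit points of the occupation measures of a Feller process are almost surely invariant, see \cite[Section 2]{Ben18}.

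Part (c) is a form of Kac's lemma. Put $F(t)=\PP_\mu(\zeta\ge t)$. By stationarity, the probability that $G$ is visited during $[0,s)$ but not during $[s,s+t)$ is $F(t)-F(s+t)$. Integration in $t$ gives $\EE_\mu[\1_{\zeta<s}\,\EE_{X_s}\zeta]\le s$. Thus $\mu\{x:\EE_x\zeta=\infty\}\le F(s)$, which tends to $0$ by ergodicity.
\end{proof}

We now cut the trajectory into blocks. Let $K=\{W\le w\}$, $K_+=K\cap\M_+$ and $K'=\{W\le w+1\}$. Here $w$ is any number large enough that $K$ meets $\M_0$ and that $P_1W\le\lambda W$ outside $K$, for some $\lambda<1$. Let $\bar g$ be a continuous extension to $K'$ of the restriction of $g$ to $K'\cap\M_0$, chosen H\"older if $g$ is. Adding a constant to $g$, we may suppose $\bar g\ge1$. For $x\in K_+$ define
\[
U=V(x)+\bar g(x),\qquad T=1+\lfloor c_KV(x)/3\rfloor,\qquad
\tau=\min\{j\in\mathbb N:j\ge T,\ X_j\in K\}.
\]
Note that $U\geq1$ and $cU\le T\le CU$. Under $\PP_x$, put
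\[
\Delta=U(X_\tau)-U(x),\qquad D=\sup_{t\le\tau}|A_t|,\qquad D^-=\sup_{t\le\tau}(-A_t).
\]

\begin{lemma}\label{lem:block}
Under Assumptions \ref{as:1}--\ref{as:3}, the following hold uniformly in $x\in K_+$.
\begin{itemize}
\item[(a)] $\PP_x(\tau\ge T+j)\le C\lambda^j$, $\ \|D\|_6\le CT$ and $\|D^-\|_4\le C\sqrt T$.
\item[(b)] There is $c_0>0$ such that, for $V(x)$ large enough,
\[
\EE_x\Delta\ge-1,\qquad 2U\,\EE_x\Delta+\EE_x[\Delta^2\wedge U^2]\ge c_0U .
\]
\item[(c)] In the centred case $\|D\|_4\le C\sqrt T$. Moreover $\EE_x\Delta\to0$ and $\EE_x\Delta^2/T\to\sigma^2$ as $V(x)\to\infty$. Under the hypotheses of Theorem \ref{thm:B}(iii), $|\EE_x\Delta|\le Ce^{-cU}$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: the return to $K$.} Iterating $P_1W\le\lambda W$ gives $\PP_x(\tau\ge T+j)\le\lambda^jP_TW(x)\le C\lambda^j$. Hence any variables $\chi_j$ with $\|\chi_j\|_8\le C(1+j)$ satisfy
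\begin{equation}\label{eq:rand}
\EE|\chi_{\tau-T}|^6\le\sum_{j\ge0}\|\chi_j\|_8^6\,\PP(\tau=T+j)^{1/4}\le C .
\end{equation}
For starting points in $K'$, Assumption \ref{as:1} gives $\|\sup_{s\le j}|A_{t+s}-A_t|\|_8\le Cj$ for all $t\geq 0$ and $j\in\mathbb N$. Therefore
\begin{equation}\label{eq:tail}
\Big\|\sup_{T\le t\le\tau}|A_t-A_T|\Big\|_6\le C,
\end{equation}
and $\|D\|_6\le CT$. The other assertions now need only be proved for large $V(x)$.

\emph{Step 2: comparison with the boundary.} We use the coupling of Assumption \ref{as:2}. For large $V(x)$ we have $2T\le c_KV(x)$ and $y\in K'$. The process $N_t=S_t+g(Y_t)-g(y)$ is a submartingale in the common filtration. The variables $g(Y_j)$ and $N_{j+1}-N_j$ are bounded in $L^8$. With $\tau'=\tau\wedge2T$, inequality \eqref{eq:rand} gives
\[
\|g(Y_{\tau'})\|_6+\|N_{\tau'}-N_T\|_6\le C .
\]
On $\{\tau\le2T\}$,
\[
\Delta-N_{\tau'}=(A_\tau-S_\tau)+\big(\bar g(X_\tau)-g(Y_\tau)\big)-\big(\bar g(x)-g(y)\big).
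\]
Write $\eps=\eps(x)$, and let $\omega$ be the modulus of continuity of $\bar g$. The event $\{\tau\le 2T,\ d(X_\tau,Y_\tau)>\sqrt\eps\}$ has probability at most $\eps^2$. On the rest of $\{\tau\le2T\}$ we have $Y_\tau\in K'$, because $X_\tau\in K$ and $\eps$ is small, so the middle term is at most $\omega(\sqrt\eps)$ in absolute value. Using $\|\chi\1_F\|_4\le\|\chi\|_6\PP(F)^{1/12}$ on the exceptional events, we get
\[
\|\Delta-N_{\tau'}\|_4\le\eta:=\eps+2\omega(\sqrt\eps)+C\eps^{1/6}+CT\lambda^{T/12}.
\]
The number $\eta$ tends to $0$, exponentially fast under the hypotheses of Theorem \ref{thm:B}(iii). By optional stopping,
\begin{equation}\label{eq:comp}
\EE\Delta\ge\EE N_T-\eta\ge-\eta,\qquad\|\Delta-N_T\|_4\le C,
\end{equation}
and $|\EE\Delta|\le\eta$ in the centred case.

\emph{Step 3: oscillations.} Let $h(z)=\EE_zN_1\ge0$ for $z\in\M_0$. Then $\widetilde N_j=N_j-\sum_{i<j}h(Y_i)$ is a martingale, and $\|\max_{j\le T}|\widetilde N_j|\|_4\le C\sqrt T$ by Burkholder's inequality. The maximum of $T+1$ variables bounded in $L^8$ has $L^8$ norm at most $CT^{1/8}$. Hence
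\[
\Big\|\sup_{t\le T}|A_t-N_{\lfloor t\rfloor}|\Big\|_4\le\eps+CT^{1/8}.
\]
Since $N_j\ge\widetilde N_j$, with equality in the centred case, this and \eqref{eq:tail} give the $L^4$ bounds on $D^-$ and $D$.

\emph{Step 4: the variance.} The function $q(z)=\EE_zN_1^2$ satisfies $q^4\le CW$. It is continuous on $\M_0$, by Assumption \ref{as:1} and uniform integrability. By Lemma \ref{lem:gen}(a), every limit point of $\frac1T\sum_{i<T}P_iq(y)$ as $V(x)\to\infty$ has the form $\nu q$, where $\nu P_1=\nu$ and $\nu(\M_0)=1$. Observe that
\[
\bar\nu q=\int_0^1\EE_\nu(N_{s+1}-N_s)^2ds .
\]
If $\nu q=0$, the submartingale $N$ vanishes at all integer times under $\PP_\nu$, hence at all times. Then $\bar\nu q=0$, contrary to Assumption \ref{as:3}(b). Thus $\sum_{i<T}P_iq(y)\ge cT$ for large $V(x)$.

In the centred case $N$ is a martingale, so $\EE_\nu(N_{s+1}-N_s)^2=\EE_\nu N_{s+1}^2-\EE_\nu N_s^2=\nu q$. Hence $\nu q=\bar\nu q=\sigma^2$ and $\EE N_T^2/T\to\sigma^2$. With \eqref{eq:comp}, this completes (c).

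It remains to prove (b). If $\EE N_T\ge1$, then $\EE\Delta\ge1/2$ and (b) is clear. Otherwise $\sum_{i<T}\EE h(Y_i)<1$, and H\"older's inequality gives
\[
\sum_{i<T}\EE h(Y_i)^2\le\Big(\sum_{i<T}\EE h(Y_i)\Big)^{2/3}\Big(\sum_{i<T}\EE h(Y_i)^4\Big)^{1/3}\le CT^{1/3}.
\]
So $\EE\widetilde N_T^2=\sum_{i<T}\EE(q-h^2)(Y_i)\ge cT$, while $\EE\widetilde N_T^4\le CT^2$. By the Paley--Zygmund inequality, $\PP(|\widetilde N_T|\ge c\sqrt T)\ge c$. As $\|\Delta-\widetilde N_T\|_1\le C$, the same holds for $\Delta$ with a smaller $c$. Thus $\EE[\Delta^2\wedge U^2]\ge cU$, whereas $2U\EE\Delta\ge-2\eta U$.
\end{proof}

Starting from a point of $K_+$, we iterate the construction. This yields integer stopping times $0=\tau_0<\tau_1<\cdots$ and a Markov chain $\xi_j=X_{\tau_j}$ on $K_+$, with filtration $\mathcal G_j=\mathcal F_{\tau_j}$. We denote by $U_j,T_j,\Delta_j,D_j,D_j^-$ the quantities attached to the block $[\tau_j,\tau_{j+1}]$.

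\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $R$ be large, let $G=\{V<R/3\}$, and let $\zeta$ be the hitting time of $G$. We claim that
\begin{equation}\label{eq:inf}
\EE_x\zeta=\infty\qquad\text{for all }x\in K_+\text{ with }U(x)>R .
\end{equation}
Call block $j$ \emph{bad} if $D^-_j>V(\xi_j)/2$, and \emph{good} otherwise. When $U>R$, Lemma \ref{lem:block}(a) and H\"older's inequality give
\begin{equation}\label{eq:bad}
\PP_x(\text{bad})\le CU^{-2}\le\tfrac12,\qquad\EE_x[(U+\Delta)^2;\text{bad}]\le CU^{2/3}.
\end{equation}
Put $\widehat U_0=U_0$. Put $\widehat U_{j+1}=U_{j+1}$ if block $j$ is good, and $\widehat U_{j+1}=0$ if it is bad. Let $j_*=\min\{j:\widehat U_j\le R\}$. A good block with $U_j>R$ avoids $G$, and all blocks of index less than $j_*-1$ are good. So $\zeta\ge\sum_{j<j_*}T_j\1_{\{\text{block $j$ is good}\}}$, and
\[
\EE_x\zeta\ge c\,\EE_x\Upsilon,\qquad\text{where }\Upsilon=\sum_{j<j_*}U_j .
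\]
Suppose that $\EE_x\Upsilon<\infty$. In particular $j_*<\infty$ almost surely.

For $L>U_0$, let $\psi(u)=u^2$ on $[0,L]$ and $\psi(u)=2Lu-L^2$ on $[L,\infty)$. This function is convex, and for $0\le u\le L/2$ and $\delta\ge-u$,
\[
\psi(u+\delta)\ge\psi(u)+2u\delta+\delta^2\wedge u^2 .
\]
We use this inequality when $U_j\le L/2$ and convexity when $U_j>L/2$. Lemma \ref{lem:block}(b) and \eqref{eq:bad} then show that, on $\{j<j_*\}$,
\[
\EE\big[\psi(\widehat U_{j+1})-\psi(\widehat U_j)\,\big|\,\mathcal G_j\big]\ge-3U_j\1_{\{U_j>L/2\}},
\]
provided $R$ is large, independently of $L$. The variables $\psi(\widehat U_{j\wedge j_*})$ are dominated by $2L(R+\Upsilon)$. Summing over $j$, we obtain
\[
R^2\ge\EE_x\psi(\widehat U_{j_*})\ge U_0^2-3\,\EE_x\sum_{j<j_*}U_j\1_{\{U_j>L/2\}} .
\]
The last term tends to $0$ as $L\to\infty$, by dominated convergence. This contradicts $U_0>R$ and proves \eqref{eq:inf}.

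Now let $\mu\in\Pinv(\M_+)$ be ergodic, and suppose that its support contains a point $y\in\M_0$. Choose $K$ to be a neighbourhood of $y$, and $R$ so large that $\mu(G)>0$. The set $\{x\in K_+:U(x)>R\}$ contains every point of $\M_+$ close to $y$, so it has positive measure. Then \eqref{eq:inf} contradicts Lemma \ref{lem:gen}(c). This proves (i).

If $\Pinv(\M_+)$ is nonempty, it contains an ergodic $\mu$. Take $x\in\M_+$ in the support of $\mu$. By the Feller property $\Gamma_x$ is contained in this support, so $\Gamma_x\cap\M_0=\emptyset$ by (i). Conversely, if $\Gamma_x\cap\M_0=\emptyset$, then under $\PP_x$ the limit points of $\Pi_t$ are invariant and carried by $\Gamma_x\subset\M_+$. This proves (ii), and (iii) follows from Lemma \ref{lem:gen}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Choose $K$ containing $x$. By Theorem \ref{thm:A}, the limit \eqref{eq:ces} holds.

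(i) Let $\theta_k=\sum_{j<k}T_j$ and $k(t)=\max\{k:\theta_k\le t\}$. Since $\theta_{k+1}$ is $\mathcal G_k$-measurable, $k(t)$ is a stopping time, and $k(t)\le t$. The sequence $\tau_k-\theta_k$ is nondecreasing, and Lemma \ref{lem:block}(a) gives
\begin{equation}\label{eq:clock}
\EE[\tau_{k(n)}-\theta_{k(n)}]\le C\,\EE k(n)\le Cn .
\end{equation}
Call a function $e$ on $K_+$ \emph{negligible} if it is bounded and tends to $0$ as $V\to\infty$. For such a function,
\begin{equation}\label{eq:negl}
\frac1n\sum_{j<k(n)}|e(\xi_j)|T_j\longrightarrow0\quad\text{in }L^1 .
\end{equation}
Indeed, the left side is bounded, and for every $R$ it is at most
\[
\sup_{V>R}|e|+\frac{C_R}n\,\#\{i\le\tau_{k(n)}:X_i\in K,\ V(X_i)\le R\}.
\]
The second term tends to $0$ in probability, by \eqref{eq:ces} and because $\tau_{k(n)}/n$ is tight. Taking $e=1/T$ shows that $\EE k(n)=o(n)$. So the left side of \eqref{eq:clock} is in fact $o(n)$.

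Let $b$ and $v$ be the mean and the variance of $(U+\Delta)^2-U^2$, viewed as functions on $K_+$. Since $|\Delta|\le D+C$ and $cU\le T\le CU$, Lemma \ref{lem:block}(c) gives
\[
b=(\sigma^2+e_1)T,\qquad v=(4\sigma^2+e_2)U^2T,
\]
with $e_1$ and $e_2$ negligible. Define
\[
\Xi_n(t)=\frac{U_{k(nt)}^2}{n},\qquad b_n(t)=\frac1n\sum_{j<k(nt)}b(\xi_j),\qquad v_n(t)=\frac1{n^2}\sum_{j<k(nt)}v(\xi_j).
\]
Then $\Xi_n-b_n$ and $(\Xi_n-b_n)^2-v_n$ are martingales, and $\Xi_n(0)\to0$. The equation $d\Xi=\sigma^2dt+2\sigma\sqrt{|\Xi|}\,dB$ is well posed, and its solution from $0$ has the law of $\sigma^2B^2$. By \cite[Theorem 7.4.1]{EK86}, $\Xi_n$ converges in law to this solution if, for all $r,t_0>0$, the following hold up to time $t_0\wedge\inf\{t:\Xi_n(t)\ge r\}$:
\begin{itemize}
\item the largest jumps of $\Xi_n$ and $b_n$ tend to $0$ in $L^2$, and that of $v_n$ tends to $0$ in $L^1$;
\item $b_n(t)-\sigma^2t$ and $v_n(t)-4\sigma^2\int_0^t\Xi_n(s)ds$ tend to $0$ uniformly, in probability.
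\end{itemize}
Only blocks with $U_j^2\le rn$ are involved, and for these $T_j\le C\sqrt n$. So the jumps of $b_n$ and $v_n$, and the contribution of an incomplete block, are $O(n^{-1/2})$. The second condition then follows from \eqref{eq:negl}. Furthermore,
\begin{equation}\label{eq:jump}
\EE\sum_{j<k(nt_0)}\1_{\{U_j^2\le rn\}}(D_j^4+\Delta_j^4)\le C\,\EE\sum_{j<k(nt_0)}\1_{\{U_j^2\le rn\}}T_j^2\le Cn^{3/2}.
\end{equation}
The square of a jump of $\Xi_n$ is at most $8r\Delta_j^2/n+2\Delta_j^4/n^2$, so the first condition holds too. Hence $\Xi_n\Rightarrow\sigma^2B^2$.

We return to the original clock. The supremum of $\Xi_n$ on $[0,t_0+1]$ is tight. With \eqref{eq:jump} for $t_0+1$ and the improved form of \eqref{eq:clock}, this gives
\begin{equation}\label{eq:osc}
\max_{j\le k(nt_0)}\Big(\frac{D_j}{\sqrt n}+\frac{T_j+\tau_{j+1}-\theta_{j+1}}n\Big)\longrightarrow0\quad\text{in probability}.
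\end{equation}
If $s\le nt_0$ and $\tau_j\le s\le\tau_{j+1}$, then $j\le k(nt_0)$ and
\[
\big|V(X_s)-\sqrt{n\,\Xi_n(\theta_j/n)}\big|\le D_j+C,\qquad0\le s-\theta_j\le T_j+\tau_{j+1}-\theta_{j+1}.
\]
As the limit is continuous, the functional convergence follows. In particular $V(X_t)\to\infty$ in probability. Since the laws of $X_t$ are tight, $d(X_t,\M_0)\to0$ in probability.

(ii) For $z>-1$ we have $\log(1+z)\le z-\frac14(z^2\wedge1)$. Parts (b) and (c) of Lemma \ref{lem:block} therefore give $R\geq1$ such that
\begin{equation}\label{eq:log}
\EE[\log U_{j+1}-\log U_j\,|\,\mathcal G_j]\le-c/U_j\qquad\text{on }\{U_j>R\}.
\end{equation}
Stopped on entering $\{U\le R\}$, the process $\log U_j$ is a nonnegative supermartingale. On the event that it never enters, $U_j$ is thus bounded and $\sum_j1/U_j<\infty$ almost surely. This event must be null, whatever the starting point. So the compact set $\{U\le R\}\subset K_+$ is visited infinitely often.

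(iii) Let $\ell=\min\{j:\tau_j\ge t\}$, a bounded stopping time. Since $b\le CT$,
\[
\EE U_\ell^2\le C+C\,\EE\sum_{j<\ell}T_j\le C+Ct+C\,\EE\sup_{s\le t}V(X_s)\le Ct .
\]
On the other hand $|U_\ell-V(X_t)|\le2D_{\ell-1}+C$, so $U_\ell/\sqrt t\Rightarrow\sigma|B_1|$ by (i) and \eqref{eq:osc}. Therefore, for large $t$,
\begin{equation}\label{eq:Ul}
c\sqrt t\le\EE U_\ell\le C\sqrt t .
\end{equation}
Recall that $|\EE\Delta|\le Ce^{-cU}$. After increasing $R$, \eqref{eq:log} shows that on $\{U_j>R\}$ the conditional increment of $U_j+\log U_j$ is nonpositive, and that of $U_j-\log U_j$ is at least $c/U_j$. Let $J=\#\{j<\ell:U_j\le R\}$.

The first property gives $\EE U_\ell\le C+C\,\EE J$. Also $\EE_z\int_0^1e^{-V(X_s)}ds\ge c$ when $U(z)\le R$. Hence $\EE\int_0^{t+1}e^{-V(X_s)}ds\ge c\,\EE J\ge c\sqrt t$ for large $t$. This proves the lower bound.

For the upper bound, let $\phi(u)=(u-\log u-R+\log R)^+$ for $u\ge1$, so that $\phi=0$ on $[1,R]$ and $\phi(u)\le u$. The second property shows that $\phi(U_j)$ is a submartingale and that
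\begin{equation}\label{eq:high}
\EE\sum_{j<\ell}U_j^{-1}\1_{\{U_j>R\}}\le C\,\EE U_\ell .
\end{equation}
We next bound $\EE J$. Start the chain in $G=\{U\le R+1\}$, and let $F$ be the event that $\xi_0,\dots,\xi_m\in G$. Then $\EE[\tau_m;F]\le C_1m$, so $\PP(F,\ \tau_m>4C_1m)\le1/4$. On $F\cap\{\tau_m\le4C_1m\}$, at least $m$ integers $i\le4C_1m$ satisfy $X_i\in G$. By \eqref{eq:ces} we can fix $m$ so that $\PP(F)\le1/2$ for every starting point in $G$. Doob's maximal inequality gives $\EE\phi(U_m)\ge p:=\phi(R+1)/2$. Consequently, for all $j$,
\[
\EE[\phi(U_{j+m})-\phi(U_j)\,|\,\mathcal G_j]\ge p\,\1_{\{U_j\le R\}} .
\]
Summing over $j<\ell$ yields $p\,\EE J\le\sum_{i<m}\EE\phi(U_{\ell+i})\le m(\EE U_\ell+Cm)$. With \eqref{eq:Ul} and \eqref{eq:high}, we get $\EE\sum_{j<\ell}1/U_j\le C\sqrt t$. Finally, for $z\in K_+$, Lemma \ref{lem:block}(a) gives
\[
\EE_z\int_0^\tau e^{-V(X_s)}ds\le e^{-V(z)/2}\EE_z\tau+2T\,\PP_z\big(D^->V(z)/2\big)+\EE_z[\tau;\tau>2T]\le\frac C{U(z)} .
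\]
Summing over the blocks $j<\ell$ completes the proof.
\end{proof}

\begin{remark}\label{rem:law}
In Theorem \ref{thm:B}, suppose also that $P_sf\to\pi f$ locally uniformly on $\M_0$ for bounded Lipschitz $f$. Then $X_t$ converges in law to $\pi$. Indeed, let $\nu$ be the limit of $P_{t_n}(x,\cdot)$ with $t_n\to\infty$. For every $s$ we have $\nu=\nu_sP_s$, where $\nu_s$ is a limit point of $P_{t_n-s}(x,\cdot)$. The measures $\nu_s$ are carried by $\M_0$ and form a tight family, so $\nu=\pi$. The corresponding statement under almost sure extinction is in \cite{BHT26}. Theorem \ref{thm:B}(ii) shows that its hypothesis fails in the critical case.
\end{remark}

\section{Applications}

In each model, $\rho\ge0$ denotes the size of the population under study and $\M_0=\{\rho=0\}$. We take $V=\chi(-\log\rho)$, where $\chi$ is smooth and nondecreasing, $\chi(u)=0$ for $u\le-1$ and $\chi(u)=u$ for $u\ge1$. Then $e^{-V}\asymp\rho\wedge1$, where $\asymp$ means that the ratio lies between two positive constants.

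\subsection{Structured populations and epidemic models with switching}\label{sec:struct}

Let $\alpha$ be an irreducible Markov chain on a finite set $\mathcal E$. Let $E$ be an independent $n$-dimensional Brownian motion with covariance matrix $\Sigma$, possibly zero. We consider
\begin{equation}\label{eq:model}
dZ_t=F^{\alpha_t}(Z_t,I_t)dt,\qquad dI_t=Q^{\alpha_t}(Z_t,I_t)I_t\,dt+\Diag(I_t)dE_t .
\end{equation}
The vector $I\in\RR_+^n$ lists the infected classes or the patches, and $\rho=|I|=\sum_lI^l$. The vector $Z$, which may be absent, lists the other classes.

\begin{assumption}\label{as:model}
\begin{itemize}
\item[(i)] The maps $F^k$ and $Q^k$ are locally Lipschitz. Solutions stay in a closed set $\mathcal X$ with $\mathcal Z\times\{0\}\subset\mathcal X\subset\mathcal Z\times\RR_+^n$, where $\mathcal Z$ is compact. On $\mathcal X$ the matrices $Q^k$ have nonnegative off-diagonal entries, and $\sum_l(Q^k(z,i)i)_l\le C-\gamma|i|$ for some $\gamma>0$.
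\item[(ii)] There is $z^*\in\mathcal Z$ such that $F^k(z^*,0)=0$ for all $k$, and $|Z_t-z^*|\le Ce^{-\gamma t}$ whenever $I_0=0$.
\item[(iii)] The matrices $Q_*^k=Q^k(z^*,0)$ are irreducible.
\item[(iv)] Either $\Sigma\ne0$, or some $Q_*^k$ has a nonzero principal eigenvalue.
\end{itemize}
\end{assumption}

Let $\Phi_{s,t}$ be the fundamental matrix of $dI=Q_*^{\alpha}I\,dt+\Diag(I)dE$, and let $\Lambda=\lim\frac1t\log\|\Phi_{0,t}\|$ be its top Lyapunov exponent.

\begin{proposition}\label{prop:struct}
Suppose that Assumption \ref{as:model} holds and that $\Lambda=0$. There is no invariant probability on $\{I\ne0\}$ if and only if
\begin{equation}\label{eq:acc}
\sup_{t\geq0}\PP(|I_t|<\delta)>0\quad\text{for every }\delta>0\text{ and every initial condition}.
\end{equation}
In that case all conclusions of Theorem \ref{thm:B} hold. In particular there is $\sigma>0$ such that, for $I_0\ne0$,
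\[
\frac{\log|I_t|}{\sqrt t}\Longrightarrow-\sigma|B_1|,\qquad
\frac1t\,\EE\int_0^t|I_s|ds\asymp\frac1{\sqrt t},\qquad
\limsup_{t\to\infty}|I_t|>0\ \text{ a.s.}
\]
Condition \eqref{eq:acc} is satisfied if $Q^k\le Q_*^k$ entrywise on $\mathcal X$ for all $k$.
\end{proposition}

\begin{proof}
Put $\Theta=I/\rho$ and $X=(Z,\rho,\Theta,\alpha)$. By It\^o's formula, $X$ solves a switched equation whose coefficients extend to $\rho=0$ as locally Lipschitz functions. The set $\{\rho\le1\}$ is compact. Likewise $V(X_t)-V(X_0)$ equals
\[
A_t:=\int_0^tH(X_s)ds-\int_0^t\chi'(-\log\rho_s)\langle\Theta_s,dE_s\rangle ,
\]
where both integrands extend to bounded Lipschitz functions on $\M$. So Assumption \ref{as:1} holds with $W=1+\rho$.

Given $x=(z,\rho_0,\theta,k)$ with $\rho_0$ small, start $Y$ at $(z,0,\theta,k)$ and use the same $\alpha$ and $E$. Let $\zeta$ be the first time that $\rho_t=1$. The inequalities of Burkholder and Gronwall give $L>0$ such that
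\[
\EE\sup_{s\le t\wedge\zeta}\big(d(X_s,Y_s)+|A_s-S_s|\big)^4\le Ce^{Lt}\rho_0^4 .
\]
In particular $\PP(\zeta\le t)\le Ce^{Lt}\rho_0^4$. On $\{\zeta\le t\}$ we use the Cauchy--Schwarz inequality and the $L^8$ bounds on $A$ and $S$. With $t=V(x)/L$ this gives $\eps(x)^4\le Ce^{-V(x)}$, and Assumption \ref{as:2} holds. So far only (i) has been used.

We next show that, for Lipschitz $f$ and $y,y'\in\M_0$,
\begin{equation}\label{eq:mix}
|P_tf(y)-P_tf(y')|\le C\,\mathrm{Lip}(f)\,e^{-ct}.
\end{equation}
The substitution $I^l_t=e^{E_t^l-\Sigma_{ll}t/2}J_t^l$ turns the linear equation into a random ordinary differential equation which is cooperative and irreducible. So $\Phi_{s,t}$ has positive entries for $s<t$. Birkhoff's contraction coefficient of a positive matrix is submultiplicative and equals $\tanh(\mathrm{diam}/4)<1$, where diam is the diameter of the image of the simplex in Hilbert's metric \cite[Chapter 3]{Sen81}. Up to a constant, it therefore bounds the Euclidean diameter of the normalised image. As $\mathcal E$ is finite, the Markov property shows that the coefficient of $\Phi_{s,t}$ has expectation at most $Ce^{-c(t-s)}$.

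Now run the processes from $y$ and $y'$ with the same $E$, the two environments being independent until they meet and equal afterwards. At time $s=(1-\delta)t$ they have met, except with exponentially small probability. By (ii) and Gronwall's lemma, replacing $Z_s$ by $z^*$ changes the state at time $t$ by at most $Ce^{L\delta t-\gamma s}$ in mean. After this replacement both directions are moved by the same matrix $\Phi_{s,t}$. Choosing $\delta$ small gives \eqref{eq:mix}.

It follows that $\Pinv(\M_0)=\{\pi\}$. Under $\PP_\pi$ we have $Z\equiv z^*$, the vector $\Theta_0$ has positive entries, and $A_t=-\log|\Phi_{0,t}\Theta_0|$. Hence $\pi H=-\Lambda=0$. So $g=\int_0^\infty P_tH\,dt$ converges uniformly on $\M_0$, and $\EE_yN_t=0$. For two points with the same environment,
\[
|P_tH(y)-P_tH(y')|\le C\min\big(e^{-ct},e^{Lt}d(y,y')\big),
\]
so $g$ is H\"older continuous.

If $\EE_\pi N_1^2=0$, then $|A_j|\le2\sup|g|$ for all integers $j$, $\PP_\pi$-almost surely. This contradicts (iv). Indeed, if $\Sigma_{ll}>0$, then $|\Phi_{0,1}\Theta_0|\ge\Theta_0^le^{E_1^l-C}$ is unbounded. If $\Sigma=0$ and $Q_*^k$ has principal eigenvalue $a\ne0$, then $\alpha=k$ on $[0,j]$ with positive probability, and on this event $A_j=-aj+O(1)$.

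We are thus in the centred case. By compactness, \eqref{eq:acc} is the accessibility of $\M_0$, and Theorems \ref{thm:A} and \ref{thm:B} apply. The drift of $\rho$ is at most $C(\rho\wedge1)-\gamma\rho$, so $\gamma\,\EE\int_0^t\rho_sds\le\rho_0+C\,\EE\int_0^t(\rho_s\wedge1)ds$. This allows us to replace $\rho\wedge1$ by $\rho$.

Finally, suppose $Q^k\le Q^k_*$. Variation of constants gives $I_t\le\Phi_{0,t}I_0$. For the boundary process started at $(z^*,0,\Theta_0,\alpha_0)$ we have $-\log|\Phi_{0,j}\Theta_0|=N_j+O(1)$. As in the proof of Lemma \ref{lem:block}, $\EE N_j=0$, $\EE N_j^2\sim\sigma^2j$ and $\EE N_j^4\le Cj^2$. Hence $\EE N_j^+\ge c\sqrt j$ for large $j$, which gives \eqref{eq:acc}.
\end{proof}

Four of the models of \cite{NS20} have the form \eqref{eq:model}:
\begin{itemize}
\item the SIRS model, with $Z=(S,R)$ and $Q^k=\beta_kS\,G_k(I)/I-c_k$;
\item the patch model of \cite{HNY18}, with $Q=\Diag(a_l-b_l(I^l))+D^T$;
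\item the SIS model of \cite{BS19}, with $Q^k=\Diag(1-I^l)C^k-\Diag(D^k)$;
\item the SEIR model, with $Z=S$ and $Q^k=\left(\begin{smallmatrix}-c_k&\beta_kS\\ \delta_k&-c_k'\end{smallmatrix}\right)$.
\end{itemize}
Here $c_k,c_k'$ are total exit rates, and the other notation is that of \cite{NS20}. Under the hypotheses made there, (i)--(iii) hold and $Q^k\le Q_*^k$. So the whole of Proposition \ref{prop:struct} applies as soon as (iv) holds.

The inequality $Q^k\le Q_*^k$ is only one way to check \eqref{eq:acc}. If $\Sigma=0$, it is enough that one environment, kept fixed, eradicates the disease. The other environments may then have superlinear incidence, such as $G_k(I)=I(1+aI)$, which is excluded in \cite{NS20}.

\subsection{A Rosenzweig--MacArthur model with group defence}

Let the prey $Z>0$ and the predator $\rho\ge0$ solve
\[
dZ_t=Z_t\Big(1-\frac{Z_t}\kappa-\rho_t\,p(Z_t)\Big)dt+\epsilon Z_t\,dB_t,\qquad
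d\rho_t=\rho_t\big(Z_t\,p(Z_t)-a\big)dt,
\]
where $p(z)=1/(1+z+bz^2)$, $b\ge0$, $a,\kappa>0$ and $0<\epsilon^2<2$. The case $b=0$ is the remaining model of \cite{NS20}. For $b>0$ the response $zp(z)$ is not monotone. A reduction of the prey may then benefit the predator, and the comparison used in \cite{NS20} is not available.

Put $r=1-\epsilon^2/2$. Without predators, $u=\log Z$ has the stationary density $\varpi(u)$ proportional to $\exp\big(2(ru-e^u/\kappa)/\epsilon^2\big)$. Let $H(u)=a-e^up(e^u)$ and $\Lambda=-\int H\varpi$.

\begin{proposition}
If $\Lambda=0$, there is no invariant probability on $(0,\infty)^2$, and all conclusions of Theorem \ref{thm:B} hold with
\[
\sigma^2=\frac4{\epsilon^2}\int_\RR\frac1{\varpi(u)}\Big(\int_{-\infty}^uH\varpi\Big)^2du .
\]
Moreover $(\log Z_t,\rho_t)$ converges in law to $\varpi(u)du\otimes\delta_0$.
\end{proposition}

\begin{proof}
We use the coordinates $(u,\rho)\in\M=\RR\times\RR_+$. The functional $A_t=\int_0^t\chi'(-\log\rho_s)H(u_s)ds$ has a bounded integrand. As in \cite{BHT26}, we take $W$ proportional to $\exp\big(\vartheta(\beta(z+\rho)-\log z)\big)$, here with $\beta=2/a$. Since $p\le1$,
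\[
\frac{\LL W}{\vartheta W}\le-r+\Big(\beta+\frac1\kappa\Big)z-\frac\beta\kappa z^2-\rho+\vartheta\epsilon^2(1+\beta^2z^2).
\]
For small $\vartheta>0$ the right side is at most $-r/4$ outside a compact subset of $\M$. This gives Assumption \ref{as:1}.

Let $\tilde u$ be the predator-free solution with the same noise and $\tilde u_0=u_0$. Then $\rho_t\le\rho_0e^t$ and
\[
\frac d{dt}(\tilde u_t-u_t)=-\frac{e^{\tilde u_t}-e^{u_t}}\kappa+\rho_t\,p(Z_t),
\]
so $0\le\tilde u_t-u_t\le\rho_0e^t$. As $H$ is Lipschitz, Assumption \ref{as:2} holds with $c_K=1/2$ and $\eps(x)\le Ce^{-V(x)/3}$.

Define $g$ by $g(0)=0$ and
\[
g'(u)=-\frac2{\epsilon^2\varpi(u)}\int_{-\infty}^uH\varpi=\frac2{\epsilon^2\varpi(u)}\int_u^\infty H\varpi .
\]
Since $H$ is bounded and $\varpi$ is log-concave, $g'$ is bounded. So $g$ is Lipschitz and $|g|^8\le CW$. On $\M_0$ we have $\LL g=-H$, and therefore $N_t=\epsilon\int_0^tg'(\tilde u_s)dB_s$. We are in the centred case, with $\sigma^2=\epsilon^2\int g'^2\varpi$. This is positive because $H\not\equiv0$.

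The noise is additive in $u$. By the support theorem, with positive probability the prey is brought close to a small value $z_0$ with $z_0p(z_0)<a/2$ and kept there for any prescribed time. The predator then decreases exponentially, so $\M_0$ is accessible. Theorems \ref{thm:A} and \ref{thm:B} apply. The diffusion $\tilde u$ converges in law from every point, and it does so locally uniformly because it preserves order. The last claim follows from Remark \ref{rem:law}.
\end{proof}

\subsection{A critical population which persists}\label{sec:counter}

Consider two logistic patches in which emigration is caused by crowding:
\begin{equation}\label{eq:two}
\begin{cases}
dI^1_t=\big[\tfrac12I^1_t-2(I^1_t)^2+(I^2_t)^2\big]dt+I^1_t\,dE^1_t,\\[2pt]
dI^2_t=\big[\tfrac12I^2_t-2(I^2_t)^2+(I^1_t)^2\big]dt+I^2_t\,dE^2_t .
\end{cases}
\end{equation}
Here $E^1$ and $E^2$ are standard Brownian motions with correlation $-r$, where $0<r<1$. This is \eqref{eq:model} with
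$Q(i)=\left(\begin{smallmatrix}1/2-2i_1&i_2\\ i_1&1/2-2i_2\end{smallmatrix}\right)$.
It satisfies Assumption \ref{as:model} except for (iii).

\begin{proposition}\label{prop:counter}
For \eqref{eq:two}, Assumptions \ref{as:1} and \ref{as:2} hold, $\M_0$ is accessible, and $A$ is a standard Brownian motion under every $\pi\in\Pinv(\M_0)$. In particular $\Lambda^+=\Lambda^-=0$. Nevertheless there is an invariant probability $\mu$ on $(0,\infty)^2$, and the law of $I_t$ converges to $\mu$ in total variation for every $I_0\ne0$.
\end{proposition}

\begin{proof}
The two assumptions were deduced from Assumption \ref{as:model}(i) alone. If $I_0\ne0$, both coordinates are positive for $t>0$. The diffusion is elliptic in the open quadrant, so it is strong Feller and irreducible there, and $\M_0$ is accessible.

The linearised system is $I_t^l=I_0^le^{E_t^l}$. On $\M_0$, away from the two vertices of the simplex, $\log(\Theta^1/\Theta^2)$ is thus a nondegenerate Brownian motion. So every invariant probability on $\M_0$ is carried by the vertices, where $A=-E^1$ or $A=-E^2$.

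Put $u_l=\log(1+1/i_l)$. It\^o's formula gives
\[
\LL u_1=\frac{i_1}{2(1+i_1)^2}+\frac{2i_1}{1+i_1}-\frac{i_2^2}{i_1(1+i_1)}\le\frac{3i_1}{1+i_1}-\frac{i_2^2u_1^4}{12},
\]
because $1/(i_1(1+i_1))=2(\cosh u_1-1)\ge u_1^4/12$. The symmetric inequality holds for $u_2$. Using $u_l\ge1/(1+i_l)$, we find
\[
\LL(u_1u_2)\le-\frac r{(1+i_1)(1+i_2)}+\frac{i_1}{1+i_1}\Big(3u_2-\frac{i_1u_2^4}{12}\Big)+\frac{i_2}{1+i_2}\Big(3u_1-\frac{i_2u_1^4}{12}\Big).
\]
Since $\sup_{u\ge0}(3u-su^4/12)=Cs^{-1/3}$, it follows that
\[
\LL(u_1u_2)\le-r+C(\rho\wedge1)^{2/3}.
\]
As $u_1u_2\ge0$, localisation shows that from any point of the open quadrant
\[
\liminf_{t\to\infty}\frac1t\,\EE\int_0^t(\rho_s\wedge1)^{2/3}ds\ge r/C>0 .
\]
If $\Pinv(\M_+)$ were empty, this limit would be $0$ by Lemma \ref{lem:gen}(b) and dominated convergence. So there is $\mu\in\Pinv(\M_+)$, necessarily carried by the open quadrant. A strong Feller irreducible process with an invariant probability converges to it in total variation from every point (Doob's theorem, see \cite{Sei97}).
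\end{proof}

This answers the question of \cite[Section 4]{NS20}. It also shows that Assumption \ref{as:3}(a) cannot be weakened to $\Lambda^+=0$, even in the presence of fluctuations. The mechanism is classical: planar Brownian motion leaves an acute wedge in finite mean time \cite{Spi58}, and a reflected walk with zero drift in a quadrant can be positive recurrent \cite{AIM96}. Here the negative correlation makes the wedge acute in logarithmic coordinates.

\begin{remark}
Assumption \ref{as:3}(b) is needed as well. For $d\rho=\rho^2(1-\rho)dt+\rho^2dB$ on $\RR_+$ we have $A\equiv0$ on $\M_0=\{0\}$, and all the other assumptions hold with $g=0$. The origin is accessible, yet $\rho^{-6}e^{-2/\rho}$ is an integrable stationary density.
\end{remark}

\section{Conclusion}

For a critical population whose boundary dynamics mixes and fluctuates, the nonlinear terms matter for extinction only through the accessibility of the extinction set. If this set is accessible, the logarithm of the population size at time $t$ is approximately $-\sigma|B_t|$ in law, and $\sigma$ is computed on the boundary. Outbreaks recur forever, and they make the mean abundance over $[0,t]$ of order $t^{-1/2}$.

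Our assumptions do not contain those of \cite{NS20}. When $\sigma=0$, the outcome depends on higher order terms, and their comparison method can still apply where ours does not. When no corrector exists, Proposition \ref{prop:counter} shows that persistence is possible. We do not know a general criterion in that situation.

\end{document}
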